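\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}

\title[Higher Cremona groups and free skew fields]{The higher Cremona groups
act faithfully on no free skew field of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Usnich, birational maps of the plane lift to two
non-commuting variables, compatibly with composition up to inner
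automorphisms. We prove that this has no analog in higher dimension, for any
number of non-commuting variables. For $n\ge3$, every abstract homomorphism
from the complex Cremona group $Cr_n$ to the outer automorphism group of a
finitely generated free skew field is trivial on $PGL(n+1,\C)$. The
obstruction is a reflexive sheaf on the square of a variety, singular exactly
along the diagonal.
\end{abstract}
\maketitle

\section{Introduction}

Let $Cr_n$ be the group of birational automorphisms of $\mathbf{CP}^n$. Usnich
\cite{Usnich} embedded $Cr_2$ in the outer automorphism group of a
localization $A$ of the free algebra on two generators. His formulas also
embed it in $\Out(D_2)$, where $D_m$ denotes the free skew field on $m$
generators over $\C$. It is natural to ask for such an action of $Cr_n$, on
$D_n$ or, failing that, on a free skew field with more generators.

We show that there is none. Our main result, Theorem \ref{main}, is that
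\emph{for $n\ge3$ and $m\ge 2$ every homomorphism $Cr_n\to\Out(D_m)$ contains
$PGL(n+1,\C)$ in its kernel}. Thus $Cr_n$ embeds in some $\Out(D_m)$ if and
only if $n\le2$. We assume no continuity, no relation between $m$ and $n$, and
no compatibility with the usual action on commuting variables. We also treat
the analogs of $A$ in any number of variables, and more generally all formally
smooth algebras whose abelianization is a function field $K$. Under any outer
action of $Cr_n$, $n\ge3$, on such an algebra, $PGL(n+1,\C)$ acts trivially on
$K$ (Theorem \ref{smooth}).

First we attach to a formally smooth algebra a reflexive module $E$ over
$K\otimes K$. Outer automorphisms act on $E$, and it fails to be locally free
exactly on the diagonal. Then we show that a Cremona action on $E$ would let
us move the second factor of $K\otimes K$ while keeping the first one still,
which is impossible. Finally we pass to the free skew field by evaluating it
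on large generic matrices.

Homomorphisms from Cremona groups to the birational group of a variety of
dimension $d$ were studied by Cantat \cite{Cantat} for $d\le n$, and by Urech
\cite{Urech} for $d=n+1$ under an algebraicity assumption. Here $d$ is
arbitrary, and faithful actions on the variety itself exist in abundance. The
obstruction comes from the non-commutative structure. Its relation to the
diagonal is close to the diagonal property of Pragacz, Srinivas and Pati
\cite{PSP}. The idea that a very large transformation group can act on a
finite-dimensional space only through jets at finitely many points goes back
to Epstein and Thurston \cite{ET}. We prove the version we need from scratch.

All algebras, algebra automorphisms and unmarked tensor products are over
$\C$.

\section{Construction of the module $E$}\label{construction}

Let $K$ be a finitely generated field over $\C$ of transcendence degree $d$.
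Put $O=K\otimes K$ and $L=\Frac O$. The ring $O$ is a localization of the
coordinate ring of a smooth irreducible variety of dimension $2d$. So it is a
regular noetherian domain, and for a prime $\fp\subset O$ we have
\begin{equation}\label{height}
\operatorname{ht}\fp=2d-\operatorname{trdeg}_{\C}(O/\fp).
\end{equation}
The kernel $J$ of the multiplication $O\to K$ is a maximal ideal of height
$d$. We call it the diagonal.

An algebra $B$ is \emph{formally smooth} if the bimodule
$\Omega_B=\ker(B\otimes B\to B)$, which represents derivations, is projective
\cite{CQ}. Let $B$ be formally smooth. Let $I\subset B$ be an ideal such that
$\Delta=B/I$ is a finite-dimensional central division algebra over $K$. Then
$\Lambda=\Delta\otimes\Delta^{op}$ is an Azumaya algebra over $O$, and
$P=\Delta\otimes_B\Omega_B\otimes_B\Delta$ is a projective $\Lambda$-module.
We put
\[
M=I/I^2,\qquad E=\End_\Lambda(M).
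\]

\begin{lemma}\label{module}
Suppose that $P$ is finitely generated and $d\ge3$.

$(1)$ $E$ is a finitely generated reflexive $O$-module, and $J$ is the only
prime at which it is not free.

$(2)$ The automorphisms of $B$ preserving $I$ act on $K$, diagonally on $O$,
and semilinearly on $E$. Inner automorphisms act trivially on all three.
\end{lemma}

\begin{proof}
Tensor $0\to\Omega_B\to B\otimes B\to B\to0$ with $\Delta$ on both sides.
Since $\operatorname{Tor}_1^B(\Delta,\Delta)=I/I^2$, we get the usual exact
sequence
\[
0\to M\to P\to\Delta\otimes\Delta\to\Delta\to0.
\]
As $O$-modules, the two middle terms are finitely generated and projective,
and $\Delta$ is a sum of copies of $O/J$. So $M$ is a second syzygy, hence
reflexive. It is free at all primes other than $J$, and at $J$ its projective
dimension is $d-2>0$.

Locally in the \'etale topology $\Lambda$ is a matrix algebra. Then $M$ is a
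sum of copies of one module $M_0$, and $E=\End(M_0)$. Hence $E$ is reflexive,
and free away from $J$. By Auslander and Goldman \cite[Theorem 4.4]{AG}, a
finitely generated reflexive module over a regular local ring is free if its
module of endomorphisms is free. So $E$ is not free at $J$.

The actions in $(2)$ come from functoriality. Conjugation by a unit $u$ fixes
the center $K$ of $\Delta$. On $M$ it is multiplication by the element
$\bar u\otimes\bar u^{-1}$ of $\Lambda$, which commutes with $E$.
\end{proof}

\section{Actions of the Cremona group on $E$}

\subsection{Notations}
Let $n\ge3$ and let $x,y,z$ be the first three affine coordinates. All maps
below fix the coordinates that are not mentioned.

For $v,f\in\C[x,y]$ with $f\ne0$, let $t_v$ be the map $z\mapsto z+v$ and let
$\mu_f$ be the map $z\mapsto fz$. A \emph{shear} is a map $y\mapsto y+g(x)$ or
$x\mapsto x+g(y)$, where $g$ is a polynomial. It is \emph{integral} if $g$ has
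integer coefficients. For a shear $h$ we have
\begin{equation}\label{relations}
\mu_ft_v\mu_f^{-1}=t_{fv},\qquad ht_vh^{-1}=t_{v\circ h^{-1}}.
\end{equation}
We call a polynomial \emph{split} if it has the form $\prod(x-a_i)$ or
$\prod(y-a_i)$ with $a_i\in\Z$.

Let $\Gamma\subset Cr_n$ be generated by the four maps
\[
x\mapsto x+1,\qquad (x,y)\mapsto(y,x),\qquad y\mapsto xy,\qquad z\mapsto xz.
\]
It contains all integral shears, and $\mu_f$ for all split $f$.

Fix an additive subgroup $C_0\subset\C$. Let $H$ be the group generated by
$\Gamma$ and the translations $t_c$, $c\in C_0$. By \eqref{relations} it
contains the abelian group $V$ of all $t_v$ for which $v$ has coefficients in
$C_0$.

\begin{theorem}\label{key}
Let $E$ be a finitely generated reflexive module over $O=K\otimes K$, such
that $J$ is the only prime at which $E$ is not free. Suppose that $H$ acts on
$K$, diagonally on $O$, and semilinearly on $E$. Then the translations $t_c$,
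$c\in C_0$, induce only countably many automorphisms of $K$.
\end{theorem}

\subsection{Strategy of the proof}
Until the end of the proof we suppose that they induce uncountably many. This
allows us to differentiate the action, although it is only an abstract one. We
obtain derivations $\theta_v$ of $E$ which play the role of the vector fields
$v\,\partial/\partial z$.

Using the maps $\mu_f$, we show that $\theta_v$ depends only on a jet of $v$
along a finite subset $S$ of the plane. Using the shears, we show that each
point of $S$ depends on only one factor of $K\otimes K$. By interpolation we
then find a derivation which moves only the second factor. It can have poles
only where two points of the plane collide. This happens in codimension two,
so it has no poles at all. It must therefore preserve the diagonal, which is a
contradiction.

\subsection{Construction of derivations}
Let $\cD$ be the space of pairs formed by a $\C$-derivation of $L$ and an
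additive operator on $E\otimes_OL$ which satisfies the Leibniz rule with
respect to it. We denote both members of a pair by the same letter. The space
$\cD$ has finite dimension over $L$, and $H$ acts on it semilinearly by
conjugation.

\begin{lemma}\label{derivations}
There is an additive map $v\mapsto\theta_v$ from $\Z[x,y]$ to $\cD$ such that:

$(1)$ $\theta_v$ preserves $O$ and $E$. On $O$ it equals
$\xi_v\otimes1+1\otimes\xi_v$ with $\xi_v\in\Der_\C K$, and $\xi_1\ne0$.

$(2)$ $\mu_f\theta_v\mu_f^{-1}=\theta_{fv}$ for split $f$, and
$h\theta_vh^{-1}=\theta_{v\circ h^{-1}}$ for integral shears $h$.
\end{lemma}

\begin{proof}
We first find a countable subgroup $V_0\subset V$ with $\cD^{V_0}=\cD^V$.
Choose a countable $V_0$ for which $L^{V_0}$ has the least transcendence
degree. This field is finitely generated, so $[L^{V_0}:L^{V_1}]$ is finite for
every countable $V_1\supset V_0$. These degrees are bounded, because countably
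many countable subgroups generate a countable one. So after enlarging $V_0$ we
have $L^{V_0}=L^V$. Now $\cD^{V_0}$ is a vector space over $L^V$ of dimension
at most $\dim_L\cD$. We enlarge $V_0$ again to make this dimension minimal.

Let $H_0$ be the countable group generated by $\Gamma$ and $V_0$. The field
$K$, the module $E$ and the action of $H_0$ are described by countably many
complex numbers. So they come by extension of scalars from a finitely
generated field $K_0$ over a countable algebraically closed field
$k_0\subset\C$, and a module $E_0$ over $K_0\otimes_{k_0}K_0$, both with an
action of $H_0$.

Any $k_0$-derivation $\partial$ of $\C$ extends to $K$, $O$, $L$ and $E$ by
the Leibniz rule and the condition that it kills $K_0$ and $E_0$. The
extension commutes with $H_0$. The common kernel in $K$ of all these
derivations is $K_0$. Indeed, a transcendence basis of $\C/k_0$ is also one of
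$K/K_0$, and $K_0$ is algebraically closed in $K$. So an automorphism of $K$
commuting with every $\partial$ preserves $K_0$, and there are only countably
many such automorphisms.

By our supposition we may therefore choose $c\in C_0$ and $\partial$ such that
$t_c$ and $\partial$ do not commute on $K$. Put
\[
\theta_v=t_{cv}\,\partial\,t_{cv}^{-1}-\partial,\qquad v\in\Z[x,y].
\]
This operator is $\C$-linear, so it lies in $\cD$. It satisfies $(1)$, and
$(2)$ follows from \eqref{relations}. It commutes with $V_0$, hence with $V$.
Therefore
$\theta_{v+w}=t_{cv}\theta_wt_{cv}^{-1}+\theta_v=\theta_w+\theta_v$.
\end{proof}

\subsection{The support of the derivations}
Put $R=L[x,y]$ and extend $\theta$ to an $L$-linear map $R\to\cD$. Its kernel
$W$ has finite codimension, and $1\notin W$. For $g\in H$, a superscript $g$
will denote the action of $g$ on coefficients in $L$. Lemma \ref{derivations}
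gives
\begin{equation}\label{kernel}
W^{\mu_f}=\{p\in R: fp\in W\},\qquad W^h\circ h^{-1}=W
\end{equation}
for split $f$ and integral shears $h$.

\begin{lemma}\label{ideal}
$W$ contains an ideal of $R$ of finite codimension.
\end{lemma}

\begin{proof}
Let $R_e$ be the space of polynomials of degree at most $e$, where $e$ is so
large that $R_e\to R/W$ is onto. Then $W_e=W\cap R_e$ is an $L$-point of a
complex Grassmannian. Let $Y_e$ be its Zariski closure over $\C$. This variety
has dimension at most $2d$. The point $W_e$ lies over the generic point of
$Y_e$, so it is a smooth point of $(Y_e)_L$. Also $W_e^g\in Y_e(L)$ for all
$g\in H$.

Let $F\subset L[x]$ be the space of polynomials of degree at most $2d+1$. The
rule
\[
f\longmapsto\ker\bigl(R_e\xrightarrow{\ f\ }R/W\bigr)
\]
defines a morphism over $L$ from a neighborhood of $1$ in $F$ to the
Grassmannian. The scalar multiples of split polynomials are Zariski dense in
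$F$. By \eqref{kernel}, those in this neighborhood are sent into $(Y_e)_L$. So
the whole image lies in $(Y_e)_L$, and the differential at $1$ has rank at
most $2d$. The kernel of this differential is $\{f\in F: fW_e\subset W\}$.

These kernels decrease with $e$ and have dimension at least $2$. So there is a
non-constant $f\in L[x]$ with $fW\subset W$. Let $\chi$ be the characteristic
polynomial of $f$ acting on $R/W$. Then $\chi(f)$ is a non-zero polynomial in
$x$ and $\chi(f)R\subset W$. The same argument gives such a polynomial in $y$.
Together they generate the required ideal.
\end{proof}

Let $\fa$ be the largest ideal contained in $W$, and let $S\subset\bar L^2$ be
its finite set of zeros. By \eqref{kernel}, $S^h=h^{-1}(S)$ for every integral
shear $h$. Here we regard $S$ as a reduced subscheme of the plane over $L$.
Write $K_1=K\otimes1$ and $K_2=1\otimes K$.

\begin{lemma}\label{sides}
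The two coordinates of any point of $S$ are algebraically independent over
$\C$. Moreover $S=S_1\sqcup S_2$, where $S_i$ consists of the points algebraic
over $K_i$ and is defined over $K_i$.
\end{lemma}

\begin{proof}
Let $\mathrm{Conf}_r$ be the $2r$-dimensional variety of $r$-element subsets
of the plane. By interpolation, the group generated by complex shears is
transitive on it. In each degree the integral shears are Zariski dense among
the complex ones. So no proper non-empty closed subset of $\mathrm{Conf}_r$ is
invariant under all integral shears.

Suppose that $\Gamma$ acts on a field $L'$ over $\C$, and that
$T\in\mathrm{Conf}_r(L')$ satisfies $T^h=h^{-1}(T)$ for all integral shears.
The closure of $T$ over $\C$ equals that of $T^h$, so it is invariant. Hence
$T$ lies over the generic point of $\mathrm{Conf}_r$, and
\begin{equation}\label{count}
2r\le\operatorname{trdeg}_\C L'.
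\end{equation}
Taking $T=S$ gives the first assertion.

Suppose now that some $s\in S$ is algebraic over neither $K_1$ nor $K_2$. Let
$L'$ be the fraction field of the tensor product of $2k$ copies
$K'_1,\dots,K'_k$, $K''_1,\dots,K''_k$ of $K$, with the diagonal action of
$\Gamma$. For each pair $(i,j)$ there is an equivariant embedding of $L$ onto
$K'_iK''_j$. Let $T$ be the union of the $k^2$ images of $S$. It satisfies
$T^h=h^{-1}(T)$.

For each $(i,j)$ the set $T$ contains a point $s_{ij}$ which is algebraic over
$K'_iK''_j$, but over neither $K'_i$ nor $K''_j$. These points are distinct.
Indeed, the $2k$ fields are algebraically independent, so a point algebraic
over two different fields $K'_iK''_j$ is algebraic over their common factor,
or over $\C$ if they have none. Now \eqref{count} gives $2k^2\le2kd$, which is
false for $k>d$.

Thus $S=S_1\cup S_2$. A common point would have coordinates in $\C$, so the
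union is disjoint. Finally $S_i$ is stable under
$\operatorname{Gal}(\bar L/L)$, and this group maps onto
$\operatorname{Gal}(\bar K_i/K_i)$ because $K_i$ is algebraically closed in
$L$. So $S_i$ is defined over $K_i$.
\end{proof}

\subsection{Moving the second factor}

\begin{lemma}\label{move}
There is an element $\eta\in\cD$ which preserves $E$ and equals
$1\otimes\xi_1$ on $O$.
\end{lemma}

\begin{proof}
Let $\fb_i\subset K_i[x,y]$ be the ideal of $S_i$. Extend $v\mapsto\xi_v$ to a
$K_i$-linear map $K_i[x,y]\to\Der_\C K_i$, and let $\fc_i$ be the largest
ideal in its kernel. After extension of scalars to $L$ this map becomes
$p\mapsto\theta_p|_{K_i}$. The ideal $\fc_i$ is defined by linear conditions,
so the largest ideal in the kernel of the extended map is $\fc_iR$. Hence
$\fa\subset\fc_iR$. It follows that the zeros of $\fc_i$ form a subset of $S$.
This finite subset is defined over $K_i$, so it lies in $S_i$.

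By the Nullstellensatz we can choose $e$ such that the ideals
$\fa_i=\fb_i^e\,O[x,y]$ satisfy
\begin{equation}\label{powers}
\fa_1\fa_2\subset\fa,\qquad \fa_i\subset\fc_iR.
\end{equation}

Let $\fp\subset O$ be a prime such that $\fa_1$ and $\fa_2$ are not comaximal
in $O_\fp[x,y]$. The quotient by their sum is finite over $O_\fp$, so they
have a common zero in a field containing $O/\fp$. The coordinates of this zero
are algebraic over $K_1$ and over $K_2$. By Lemma \ref{sides} they are
algebraically independent over $\C$. So the images of $K_1$ and $K_2$ generate
a field of transcendence degree at most $2d-2$. By \eqref{height},
$\operatorname{ht}\fp\ge2$.

Therefore for each prime $\fp$ of height one there is $p\in O_\fp[x,y]$ with
\[
p\equiv0\pmod{\fa_1},\qquad p\equiv1\pmod{\fa_2}.
\]
Two such polynomials, for the same or for different primes, differ by an
element of $\fa_1R\cap\fa_2R=\fa_1\fa_2R\subset W$. So $\eta=\theta_p$ depends
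on no choice. It is an $O_\fp$-linear combination of operators $\theta_v$ with
$v$ a monomial, hence it preserves $E_\fp$. As $E$ is reflexive, it is the
intersection of these $E_\fp$. So $\eta$ preserves $E$.

By \eqref{powers}, $\theta_p$ vanishes on $K_1$ and $\theta_{p-1}$ vanishes on
$K_2$. This says that $\eta=1\otimes\xi_1$ on $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
With $\epsilon^2=0$, the operator $1+\epsilon\eta$ is an automorphism of
$O[\epsilon]$ and a semilinear automorphism of $E[\epsilon]$. Fitting ideals
commute with base change, so $\eta$ preserves the Fitting ideals of $E$. One
of them defines the locus where $E$ is not free, and its radical is $J$. In
characteristic zero a derivation preserving an ideal preserves its radical.
Thus for all $a\in K$
\[
1\otimes\xi_1(a)=\eta(1\otimes a-a\otimes1)\in J.
\]
This means that $\xi_1=0$, contrary to Lemma \ref{derivations}.
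\end{proof}

\noindent\textbf{Comment.} In $Cr_2$ the polynomials $v$ have one variable.
The sets $S_1$ and $S_2$ would lie on a line and could collide along a
divisor, so the proof of Lemma \ref{move} has no analog there.

\subsection{Formally smooth algebras}

\begin{theorem}\label{smooth}
Let $B$ be a formally smooth algebra whose quotient by the commutator ideal is
a finitely generated field $K$ over $\C$. Let $n\ge3$. For every homomorphism
$Cr_n\to\Out(B)$, the induced action of $PGL(n+1,\C)$ on $K$ is trivial.
\end{theorem}

\begin{proof}
The group $PGL(n+1,\C)$ is simple, so it is enough to show that it does not
act faithfully. If $d<n$, this is Cantat's theorem \cite{Cantat} that
$PGL(n+1,\C)$ does not embed in the birational group of a complex variety of
dimension less than $n$.

Let $d\ge n$, and use Section \ref{construction} with $\Delta=K$. The vector
space $P/JP$ represents derivations from $B$ to $K$-vector spaces. These kill
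the commutator ideal, so $P/JP$ has dimension $d$. The projective module $P_J$
is free, hence $P\otimes_OL$ also has dimension $d$.

Write $P$ as a direct summand of a free module, and choose $d$ elements of $P$
spanning $P\otimes_OL$. They involve finitely many basis vectors, and then so
does all of $P$. Thus $P$ is finitely generated. By Lemma \ref{module} and
Theorem \ref{key} with $C_0=\C$, some $t_c$ with $c\ne0$ acts trivially on
$K$.
\end{proof}

Starting from the free algebra on $m$ generators, invert repeatedly all
elements outside the commutator ideal, as is done in \cite{Usnich} for $m=2$.
The resulting algebra has as its abelianization the field of rational
functions in $m$ variables. Derivations extend uniquely to inverses, so its
bimodule $\Omega$ is free. Theorem \ref{smooth} therefore applies to it for
every $m$.

\section{The free skew field}

An automorphism of a free skew field need not be defined on commuting
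variables. We replace them by matrices.

\subsection{Notations}
Let $D=D_m$ be the free skew field on $X_1,\dots,X_m$, where $m\ge2$. We use
the following standard facts \cite{Amitsur,Cohn,KVV,Procesi}.

The elements of $D$ are the rational expressions in the $X_i$ which can be
evaluated on some tuple of square matrices. Two expressions are identified if
they agree wherever both are defined. The center of $D$ is $\C$. There are
unique derivations $\partial_i:D\to D\otimes D$, for the bimodule structure
$a(p\otimes q)b=ap\otimes qb$, with $\partial_iX_j=\delta_{ij}\,1\otimes1$. If
$\partial_ir=\sum a_j\otimes b_j$, then the derivative of the matrix function
$r$, when $X_i$ moves in the direction $Y$, is $\sum a_jYb_j$.

A generic $m$-tuple of $N\times N$ matrices generates a division algebra
$\Delta_N$ of degree $N$. Its center $K_N$ is the field of rational functions
of the tuple which are invariant under conjugation. It has transcendence
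degree $(m-1)N^2+1$.

An expression defined in size $N$ is defined in all sizes divisible by $N$.
From now on $N$ runs through $2!,3!,4!,\dots$. Then every expression is
defined on generic matrices for all large $N$, and $K_N$ has transcendence
degree at least $5$.

Let $B_N\subset D$ be the ring of elements which have an expression defined on
generic $N\times N$ matrices. It is local, with residue algebra $\Delta_N$.
Any non-zero element of $D$ is a unit of $B_N$ for all large $N$. The formula
$\partial_i(a^{-1})=-a^{-1}(\partial_ia)a^{-1}$ shows that
$\partial_iB_N\subset B_N\otimes B_N$. The same formula for the universal
derivation shows that the $dX_i$ generate $\Omega_{B_N}$, and the $\partial_i$
give a dual basis. So $\Omega_{B_N}$ is free of rank $m$, and Lemma
\ref{module} provides a module $E_N$ over $K_N\otimes K_N$.

\subsection{Automorphisms and matrices}

\begin{lemma}\label{preserve}
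$(1)$ Any $\sigma\in\Aut(D)$ satisfies $\sigma(B_N)=B_N$ for all large $N$.

$(2)$ If $u\in D^*$ and $uB_Nu^{-1}=B_N$, then $u$ is a unit of $B_N$.
\end{lemma}

\begin{proof}
$(1)$ Let $f$ and $g$ be tuples of expressions for $\sigma(X)$ and
$\sigma^{-1}(X)$. The expressions $f(g(X))$ and $g(f(X))$ make sense in $D$
and equal $X$. For large $N$ they are defined on generic matrices. Then $f$
and $g$ are mutually inverse birational maps of the space of $m$-tuples of
matrices. Substituting them preserves the property of being defined
generically.

$(2)$ Write $B=B_N$ and $\sigma(a)=uau^{-1}$. Since $Bu=uB$, the quotient
$D/Bu$ is a right $B$-module. Let $\zeta$ be the image of $\partial_1u$ in
$D\otimes(D/Bu)$. For $a\in B$, apply $\partial_1$ to $\sigma(a)u=ua$. The
term $\partial_1(\sigma(a))u$ lies in $B\otimes Bu$, so
\[
\sigma(a)\zeta-\zeta a=u\,\partial_1a\quad\text{in }D\otimes(D/Bu).
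\]
Take $a=X_2$. Then the smallest subspace $U\subset D/Bu$ with
$\zeta\in D\otimes U$ is stable under $X_2$. It is finite-dimensional, and it
contains no eigenvector because $X_2-\lambda$ is a unit of $B$ for all
$\lambda\in\C$. So $\zeta=0$. Now $a=X_1$ gives $u\otimes1=0$. This means that
$1\in Bu$, that is, $u^{-1}\in B$. The same argument applied to $u^{-1}$ gives
$u\in B$.
\end{proof}

Let $G_N\subset\Out(D)$ be the group of classes which have a representative
preserving $B_N$. By Lemma \ref{preserve}$(2)$ and Lemma \ref{module}$(2)$,
$G_N$ acts on $K_N$ and on $E_N$.

The next lemma shows that these actions detect all outer automorphisms. It is
an analog of Grossman's theorem \cite{Grossman} that an automorphism of a free
group preserving all conjugacy classes is inner.

\begin{lemma}\label{inner}
If $\sigma\in\Aut(D)$ acts trivially on $K_N$ for all large $N$, then $\sigma$
is inner.
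\end{lemma}

\begin{proof}
We first show that $w=\sigma(X_1)$ is conjugate to $X_1$. Write
$\partial_1w=\sum_{j=1}^l p_j\otimes q_j$. On large matrices we have
$\tr w^{k+1}=\tr X_1^{k+1}$. Differentiating with respect to $X_1$ gives
\[
\sum_j q_jw^kp_j=X_1^k\qquad(k\ge0).
\]
This holds for all large $N$, hence in $D$.

For $a\in D$ let $T_a$ be the simple left module over the polynomial ring
$D[t]$ whose underlying space is $D$, with $t$ acting as right multiplication
by $a$. Consider the submodule of $T_w^{\,l}$ generated by $(q_j)$. By the
identity above, $(c_j)\mapsto\sum c_jp_j$ is a $D[t]$-linear map from this
submodule onto $T_{X_1}$. So $T_w\cong T_{X_1}$, which means that $w$ and
$X_1$ are conjugate. After composing $\sigma$ with an inner automorphism we
may assume that $\sigma(X_1)=X_1$.

Write $\partial_2\sigma(X_2)=\sum_{j=1}^r a_j\otimes b_j$ with the $b_j$
linearly independent over $\C$. Take $N$ large, and let $F$ be the field of
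rational functions in the entries of the generic matrices. By the
Skolem--Noether theorem, $\sigma$ acts on $\Delta_N$ as conjugation by some
$g\in GL(N,F)$ commuting with $X_1$.

Let $Y$ be a matrix unit. Let $g'$ be the derivative of $g$ when $X_2$ moves
in the direction $Y$, and put $h=g^{-1}g'$. Then $h$ commutes with $X_1$.
Differentiating $\sigma(X_2)=gX_2g^{-1}$ gives
\begin{equation}\label{derivative}
\sum_j a_jYb_j=g\,(Y+[h,X_2])\,g^{-1}.
\end{equation}
In particular $[h,X_2]$ has rank at most $r+1$.

We claim that $h$ is scalar if $N>4r+6$. The characteristic polynomial of
$X_1$ is irreducible over $F$, so $h$ lies in the field $F[X_1]$. If $h$ is
not scalar, its eigenvalues $h_1,\dots,h_N$ therefore have multiplicities at
most $N/2$.

Diagonalize $X_1$ over the algebraic closure $F_1$ of the field generated over
$\C$ by its entries. In this basis $h$ is diagonal, and the entries
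$e_{\alpha\beta}$ of $X_2$ are algebraically independent over $F_1$. The
entries of $[h,X_2]$ are $(h_\alpha-h_\beta)e_{\alpha\beta}$. So at least
$N^2/2$ of the $e_{\alpha\beta}$ lie in the field generated over $F_1$ by the
$h_\alpha$ and the entries of a matrix of rank at most $r+1$. This gives
$N^2/2\le N+2(r+1)N$ and proves the claim.

Now \eqref{derivative} says that $\sum a_jYb_j=gYg^{-1}$ for all matrix units,
hence for all matrices over $F$. As this holds for all large $N$, we have
$\sigma(s)=\sum a_jsb_j$ for every $s\in D$. Since
$\sigma(v)\sigma(s)=\sigma(vs)$,
\[
\sum_j\bigl(\sigma(v)a_j-a_jv\bigr)\,s\,b_j=0\qquad(v,s\in D).
\]
The algebra $D\otimes D^{op}$ is simple, so it acts faithfully on $D$. Hence
$\sigma(v)a_j=a_jv$ for all $j$ and $v$. Some $a_j$ is non-zero, and $\sigma$
is conjugation by it.
\end{proof}

\subsection{Actions of the Cremona groups on $D$}

\begin{theorem}\label{main}
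Let $n\ge3$ and $m\ge2$. Every group homomorphism $\rho:Cr_n\to\Out(D_m)$ is
trivial on $PGL(n+1,\C)$.
\end{theorem}

\begin{proof}
By Lemma \ref{preserve}, each element of $\Out(D)$ lies in $G_N$ for all large
$N$. The group $\Gamma$ is finitely generated and $\C$ is uncountable. So
there is $N_0$ such that $\rho(\Gamma)\subset G_N$ for all $N\ge N_0$, and
such that the following subgroup $C_0\subset\C$ is uncountable. It consists of
those $c$ for which $\rho(t_c)$ has a representative $\sigma_c$ preserving
every $B_N$ with $N\ge N_0$. We fix these representatives.

By Theorem \ref{key} applied to $E_N$, for each $N\ge N_0$ the $\sigma_c$
induce countably many automorphisms of $K_N$. So all these automorphisms, for
all $N\ge N_0$, are defined over one countable subfield $k_1\subset\C$.

The group $\Aut(\C/k_1)$ acts on $D$, $B_N$ and $K_N$ through the
coefficients, fixing the $X_i$. It has countably many orbits on finite tuples
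of complex numbers, since an orbit is determined by a prime ideal in a
polynomial ring over $k_1$. An automorphism of $D$ is given by finitely many
expressions, so there are also only countably many orbits on $\Aut(D)$.

Hence there are $c\ne c'$ in $C_0$ and $\gamma\in\Aut(\C/k_1)$ with
$\sigma_{c'}=\gamma\sigma_c\gamma^{-1}$. By the choice of $k_1$, the
automorphisms $\sigma_c$ and $\sigma_{c'}$ act in the same way on $K_N$ for
all $N\ge N_0$. By Lemma \ref{inner}, $\sigma_c^{-1}\sigma_{c'}$ is inner.
Thus the kernel of $\rho$ contains the non-trivial element $t_{c'-c}$ of the
simple group $PGL(n+1,\C)$, and so it contains this group.
\end{proof}

\noindent\textbf{Corollary.} \emph{The group $Cr_n$ embeds in $\Out(D_m)$ for
some $m\ge2$ if and only if $n\le2$.}

\begin{proof}
Since $Cr_1\subset Cr_2$, it remains to embed $Cr_2$, and this is Usnich's
construction. In \cite[Section 3]{Usnich} the generators of $Cr_2$ are lifted
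to invertible rational substitutions in two non-commuting variables. These are
birational on matrices of every size, including size $1$. So they define
automorphisms of $D_2$ which preserve the ring $B_1$, defined as above with
$N=1$.

The computation proving \cite[Theorem 3.1]{Usnich} shows that the defining
relations of $Cr_2$ hold up to inner automorphisms. This gives a homomorphism
$Cr_2\to\Out(D_2)$. Lemma \ref{preserve}$(2)$ holds with the same proof for
$N=1$. So an element of the kernel acts trivially on the residue field
$\C(X_1,X_2)$ of $B_1$, and is therefore the identity.
\end{proof}

\noindent\textbf{Comment.} In Theorem \ref{main} one cannot conclude that
$\rho$ itself is trivial, because $Cr_n$ maps onto $\Z/2$ for $n\ge3$
\cite{BLZ}. Our results concern actions of the group. They do not decide
whether each birational map of $\mathbf{CP}^n$, taken alone, lifts to an
automorphism of $D_n$.

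\end{document}
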